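# 𝔭(κ) can be singular: the tower–gap dichotomy can fail, and a short proof of a corrected version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Montoya, Schilhan and Soukup state that if κ = κ^{<κ} is regular and uncountable, then either 𝔭(κ) = 𝔱(κ) or there is a club-supported (𝔭(κ),λ)-gap of slaloms for some λ < 𝔭(κ). We show that this statement has no proof in ZFC, unless inaccessible cardinals are inconsistent. For inaccessible κ we force 𝔭(κ) = κ^{+ω}, and then both alternatives fail. In particular, 𝔭(κ) < 𝔱(κ) is consistent. We also give a short, forcing-free proof of a corrected dichotomy.

## 1. Introduction

Throughout, κ is regular and uncountable, and A ⊆\* B means |A∖B| < κ.

A family of subsets of κ has the *strong intersection property* (SIP) if any fewer than κ of its members have intersection of size κ. A *pseudo-intersection* is a set of size κ that is almost contained in every member. The cardinal 𝔭(κ) is the least size of an SIP family with no pseudo-intersection. The cardinal 𝔱(κ) is the least length of a *tower*, that is, a ⊆\*-decreasing sequence with the SIP and no pseudo-intersection. Passing to a cofinal subsequence shows that 𝔱(κ) is regular.

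A (club-supported) *slalom* is a function u : X → [κ]^{<κ}∖{∅}, where X ⊆ κ contains a club. Write u ⊆\* v if u(ξ) ⊆ v(ξ) for all but boundedly many ξ in the common domain. A *(ρ,λ)-gap* consists of a ⊆\*-increasing sequence (u_γ)_{γ<ρ} and a ⊆\*-decreasing sequence (v_α)_{α<λ} such that:

- u_γ ⊆\* v_α for all γ and α;
- no slalom w satisfies u_γ ⊆\* w ⊆\* v_α for all γ and α.

### Previous work

Malliaris and Shelah [MS] proved 𝔭 = 𝔱 at ω. For κ = κ^{<κ}, Garti [G] proved that 𝔭(κ) = κ⁺ implies 𝔱(κ) = κ⁺, and that cf 𝔭(κ) ≠ κ. (The introduction of [G] announces cf 𝔭(κ) > κ, but the result proved there is cf 𝔭(κ) ≠ κ.) Whether 𝔭(κ) = 𝔱(κ) always holds is asked in [FS, Problem 4.7] and [FMSS, Question 5.1].

The main theorem of [FMSS] is Theorem 2.7; all references are to the June 2019 arXiv version. It states:

> **(∗)** If κ^{<κ} = κ, then either 𝔭(κ) = 𝔱(κ) or there is a (𝔭(κ),λ)-gap for some λ < 𝔭(κ).

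The argument given there, which is the only one I know of, uses Schilhan's higher version of Bell's theorem [S]. The regularity of 𝔭(κ) is then deduced from (∗) in [FMSS, Corollary 3.4].

### What is new

The aim of this work was a simpler proof of (∗) at full strength. I do not give one, because (∗) is consistently false.

**Theorem A.** *Let κ be strongly inaccessible, and assume GCH at and above κ. There is a <κ-directed closed, κ⁺-cc forcing extension in which 𝔭(κ) = κ^{+ω}. In this extension κ^{<κ} = κ, 𝔭(κ) < 𝔱(κ), and there is no (𝔭(κ),λ)-gap for any λ.*

Thus, relative to an inaccessible cardinal, both (∗) and the regularity of 𝔭(κ) can fail, and the question above has a negative answer. One may also start from GCH with κ supercompact and first make supercompactness indestructible under <κ-directed closed forcing [L]. This answers [FMSS, Question 5.2], the case of measurable or weakly compact κ, negatively as well.

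The following corrected dichotomy holds in ZFC. Its proof uses no forcing, no form of Bell's theorem and no cardinal arithmetic.

**Theorem B.** *If cf 𝔭(κ) ≥ κ, then either 𝔭(κ) = 𝔱(κ) or there is a (ρ,λ)-gap for some infinite regular cardinals ρ ≤ 𝔭(κ) and λ < 𝔭(κ).*

The cofinality hypothesis and the weaker bound on ρ correspond to two unjustified steps in [FMSS].

1. To verify the SIP, Claim 2.9 picks an index above a given set of fewer than κ indices. For the completed sequence of length 𝔭(κ), this requires cf 𝔭(κ) ≥ κ.
2. The higher Bell theorem requires *canonical* lower bounds: the centered piece containing the bound must be determined by the pieces containing the given conditions. In Claim 2.13 the pieces are given by the first coordinates. However, the first coordinate of the proposed bound involves ⋃_{ρ∈𝒴₀} u_ρ(ξ), which depends on the side condition 𝒴₀.

I do not decide whether (∗) holds for successor κ, or under the extra hypothesis that 𝔭(κ) is regular.

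**Credits.** Keeping the later pseudo-intersections inside the tower under construction is the Rothberger-style argument used in [G] and [FMSS]. Preserving a Cohen witness through an iteration is an idea from [FMSS, §4]. The iterands below are the κ-version of Laver forcing with a filter. Lemma 3(b) is in the spirit of the Balcar–Vopěnka non-distributivity argument [BV].

## 2. Proof of Theorem B

Let θ = 𝔭(κ) < 𝔱(κ), with cf θ ≥ κ, and suppose there is no gap of the stated kind. We construct a tower of length θ.

**Clubs.** *Any θ clubs almost contain a single club.* Indeed, build a ⊆\*-decreasing (θ+1)-sequence of clubs refining them. At limit stages use θ < 𝔱(κ) and take the closure of a pseudo-intersection.

Write u ≼ v if u(ξ) ⊆ v(ξ) on a club. A ≼-gap with sides of length at most θ becomes a ⊆\*-gap when restricted to a suitable club. Consequently, a nonempty ≼-increasing sequence of length ≤ θ, lying below a nonempty ≼-decreasing sequence of length < θ, has an interpolant. To see this, use a last term if either sequence has one, and otherwise pass to cofinal subsequences of regular length.

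**The construction.** Let (A_α)_{α<θ} have the SIP and no pseudo-intersection. Let E_γ be a pseudo-intersection of {A_α : α ≤ γ}, and put e_γ(ξ) = {min(E_γ∖ξ)}. Take a club D almost contained in the set of limit points of each E_γ, and put h(ξ) = [ξ, min(D∖(ξ+1))). Then e_γ ≼ h for all γ.

We build a ≼-decreasing sequence (v_β)_{β<θ} such that

  v_β(ξ) ⊆ A_β for all ξ ∈ dom v_β,  and  e_γ ≼ v_β for all γ ≥ β.

At stage β it suffices to find w below all v_α (α < β) and above all e_γ (γ ≥ β). We then put v_β(ξ) = w(ξ) ∩ A_β, which is nonempty on a club because it includes e_β(ξ).

For β = 0 take w = h. For β > 0, first build an increasing sequence (u_γ)_{β≤γ<θ} below (v_α)_{α<β}. Start with u_β = e_β. Obtain each later u_γ by interpolating between the earlier u's and the v's, and then taking the pointwise union with e_γ. One final interpolation gives w.

**The tower.** Take a club C almost contained in witnessing clubs for all the relations v_β ≼ v_α and e_γ ≼ v_α, where β, γ ≥ α. Put

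  B_α = ⋃{v_α(ξ) : ξ ∈ C ∩ dom v_α}.

These sets are ⊆\*-decreasing, and B_α ⊆ A_α, so they have no pseudo-intersection. Any fewer than κ indices are bounded by some γ < θ. The corresponding sets B_α all almost contain the unbounded set ⋃_{ξ∈C} e_γ(ξ), which gives the SIP. So (B_α)_{α<θ} is a tower, contradicting θ < 𝔱(κ). ∎

## 3. Countable cofinality refutes (∗)

**Lemma 1.** *If cf 𝔭(κ) = ω, then 𝔭(κ) < 𝔱(κ) and there is no (𝔭(κ),λ)-gap for any λ.*

*Proof.* We have κ ≤ 𝔭(κ) ≤ 𝔱(κ), and 𝔱(κ) is regular. Hence 𝔭(κ) < 𝔱(κ).

Given a purported gap (u_γ), (v_α), choose (γ_n)_{n<ω} cofinal in 𝔭(κ). Put w(ξ) = ⋃_n u_{γ_n}(ξ) for ξ ∈ ⋂_n dom u_{γ_n}. This is a slalom, and u_γ ⊆\* w for every γ. A countable union of bounded subsets of κ is bounded, so w ⊆\* v_α for every α. ∎

It remains to force 𝔭(κ) = κ^{+ω}.

## 4. The forcing

Assume the hypotheses of Theorem A. Put μ_n = κ^{+n+1}, μ = κ^{+ω} and Θ = μ⁺. A *base* is a family of unbounded subsets of κ that contains every tail κ∖β and is closed under intersections of fewer than κ sets.

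We add μ Cohen subsets y_α of κ and then diagonalize all bases of size less than μ, with supports of size less than κ. The posets P_ζ (ζ ≤ Θ) are defined by recursion. At stage ξ < Θ we choose:

- a cardinal ν_ξ < μ and P_ξ-names Ḃ^ξ_j (j < ν_ξ) forced to enumerate a base H_ξ;
- a set R_ξ of P_ξ-names for functions κ^{<κ} → H_ξ, representing all such functions.

An *atom* is a formal expression of one of three kinds:

- ⟨y_α(k) = d⟩, where α < μ, k < κ and d < 2;
- ⟨ℓ_ξ(i) = x⟩, where i, x < κ;
- ⟨ξ,Ḟ⟩, where Ḟ ∈ R_ξ.

Atoms of the last two kinds have *coordinate* ξ.

A condition p ∈ P_ζ is a set of fewer than κ atoms, with all coordinates below ζ, such that the y-atoms define a partial function and, for each ξ, the ℓ_ξ-atoms define a sequence s^p_ξ ∈ κ^{<κ}. This possibly empty sequence is the *stem* at ξ. Let supp p be the set of coordinates occurring in p. Obtain p↾ξ by deleting the atoms with coordinate ≥ ξ.

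Put q ≤ p if q ⊇ p and

  q↾ξ ⊩ s^q_ξ(i) ∈ Ḟ(s^q_ξ↾i)  whenever ⟨ξ,Ḟ⟩ ∈ p and lh s^p_ξ ≤ i < lh s^q_ξ.

Let P = P_Θ. The following facts hold, by induction along the construction.

**(P1)** If σ ∈ P_ξ and σ ≤ p↾ξ, then σ ∪ p extends both σ and p. Hence P_ξ is a complete subforcing of each later P_ζ.

**(P2)** The union q of a directed set of fewer than κ conditions is a lower bound. Indeed, for p in the set, each instance of the displayed requirement is forced by p′↾ξ for some p′ ≤ p in the set, and q↾ξ ≤ p′↾ξ by induction on ξ.

**(P3)** If p and q have compatible y-atoms and equal stems on supp p ∩ supp q, then p ∪ q extends both. By the Δ-system lemma, P is κ⁺-cc.

**(P4)** Adding an atom ⟨ξ,Ḟ⟩, or a consistent y-atom, gives an extension. Stems can also be made arbitrarily long. To lengthen s^p_ξ, extend p↾ξ to force some x into all the sets Ḟ(s^p_ξ) with ⟨ξ,Ḟ⟩ ∈ p, and append x. Iterate using (P2).

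So P preserves cardinals and cofinalities, and keeps κ inaccessible. It adds no sequences of ground-model objects of length less than κ, a fact we use without further comment.

A generic G yields sets y_α ⊆ κ and functions ℓ_ξ : κ → κ. Write G_ξ = G ∩ P_ξ. By (P4):

**(L)** For every F : κ^{<κ} → H_ξ in V[G_ξ], we have ℓ_ξ(i) ∈ F(ℓ_ξ↾i) for all sufficiently large i.

Applying (L) to constant functions shows that ran ℓ_ξ is a pseudo-intersection of H_ξ.

Using nice names and GCH, we keep |R_ξ| and |P_ξ| at most Θ. Every SIP family of size less than μ in V[G] belongs to some V[G_ξ]. There it generates a base of size less than μ, because μ_n^{<κ} = μ_n. There are only Θ nice names for such families, so the usual bookkeeping puts each of them inside some H_ξ. Thus **P forces 𝔭(κ) ≥ μ**.

By density, {y_α : α < μ} has the SIP. Theorem A therefore follows from Lemma 1 and the next proposition.

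**Proposition 2.** *In V[G], the family {y_α : α < μ} has no pseudo-intersection.*

## 5. Proof of Proposition 2

We place a name for a supposed pseudo-intersection Z in models N_n of size μ_n, and pick α_n ∉ N_n. For every large k we will find n such that "k ∉ y_{α_n}", together with a condition forcing a fixed tail of Z into y_{α_n}, is compatible with all of G ∩ N_n. This will give k ∉ Z. The main point is that only finitely many coordinates can obstruct this at a given k, and a coordinate ξ is harmless once ν_ξ ≤ μ_n.

### 5.1 Models and viable conditions

Suppose Z = Ż^G ⊆ κ is almost contained in every y_α. We show that Z is bounded.

In V, fix a large regular χ and, for n < ω, a model N_n ≺ H(χ) of size μ_n. We require that N_n is closed under κ-sequences, includes μ_n, and contains Ż and the whole construction of §4 as elements. Pick α_n ∈ μ∖N_n.

There are ε < κ and p ∈ G such that

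  p ⊩ Ż∖ε ⊆ y_{α_n} for all n < ω.  (1)

In V, fix M ≺ H(χ) of size κ, closed under <κ-sequences, with κ ⊆ M, and containing p, the α_n and the construction. Fix also an injection e : M ∩ Θ → κ.

Enumerate the atoms in M as (t_β)_{β<κ}, again in V. For γ < κ, obtain W_γ from {t_β : β < γ} as follows:

- remove every atom ⟨y_α(k) = 1⟩ with k ≥ γ;
- add every atom ⟨y_{α_n}(k) = 0⟩ with n < ω and k ≤ γ.

The sets W_γ increase with γ and have size less than κ. A condition belongs to M if and only if it is contained in some W_γ. Since κ is inaccessible, each W_γ has fewer than κ subsets.

Fix n and write N = N_n. Call τ ∈ P *n-viable* if it is compatible with every member of G ∩ N. We omit n when it is fixed. By (P1), for τ ∈ P_ξ viability depends only on G_ξ ∩ N. We need four standard facts.

**(N1)** *G ∩ N meets every dense set belonging to N. Any fewer than κ members of G ∩ N have a lower bound in G ∩ N.*

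For the first assertion, choose in N a maximal antichain inside the dense set. It has size at most κ, so it is a subset of N. For the second, the given set X belongs to N. By (P2), the conditions that are below all of X or incompatible with a member of X are dense.

**(N2)** *If τ is viable, then in some further extension there is a V-generic G′ ⊆ P with τ ∈ G′ and G′ ∩ N = G ∩ N. All members of G′ are viable.*

Compatibility in P ∩ N agrees with compatibility in P, by elementarity. Each maximal antichain of P ∩ N has size at most κ, so it belongs to N and is maximal in P. Thus P ∩ N is a complete subforcing of P. The viable conditions form the quotient P/(G ∩ N), and (N2) is the usual factorization through a quotient [K, Ch. VII].

**(N3)** *A viable condition agrees with G on N:* its atoms about y_α and ℓ_ξ, for α, ξ ∈ N, are true in V[G].

By (N1), these y_α and ℓ_ξ are determined by G ∩ N. Now apply (N2).

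**(N4)** *If ζ ∈ M, τ ∈ P_ζ ∩ M is viable, and D ∈ M is dense in P_ζ, then τ has a viable extension in D ∩ M.*

Choose in M an antichain inside D that is maximal below τ. It is a subset of M, and the filter G′ from (N2) meets it.

### 5.2 Windows and safe conditions

For each ξ ∈ M ∩ Θ we will choose i_ξ < κ and, for i_ξ ≤ i < κ, ordinals

  a_{ξ,i} < b_{ξ,i} < c_{ξ,i} < κ.

The closed interval [a_{ξ,i}, c_{ξ,i}] is a *window* of ξ. For i < i_ξ there is no window, and we put b_{ξ,i} = 0. An ordinal is *ζ-free* if it lies in no window of a coordinate below ζ. We will arrange:

**(W1)** The ordinals a_{ξ,i}, b_{ξ,i}, c_{ξ,i} are ξ-free, a_{ξ,i} > max(i, e(ξ)), and c_{ξ,i} < a_{ξ,i′} whenever i_ξ ≤ i < i′.

The following definitions depend on n, and again N = N_n.

An *obligation* of τ ∈ P ∩ M is a triple (ξ,Ḟ,i) with ξ ∈ N, ⟨ξ,Ḟ⟩ ∈ τ and lh s^τ_ξ ≤ i < κ. It is *due at* b_{ξ,i}.

Let s = ℓ_ξ↾i and x = ℓ_ξ(i), regarded as ground-model objects. A condition σ ∈ P_ξ *secures* (ξ,Ḟ,i) if there is r ∈ G_ξ ∩ N such that every common extension of σ and r in P_ξ forces x ∈ Ḟ(s). This property passes to extensions of σ.

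For 0 < γ < κ, call τ *γ-safe* if:

1. τ ⊆ W_γ;
2. τ agrees with G on N;
3. every obligation (ξ,Ḟ,i) of τ due before γ is secured by τ↾ξ.

*Safe* means γ-safe for some γ. Restrictions of γ-safe conditions are γ-safe.

Suppose (τ_j) is a decreasing sequence of length less than κ, each τ_j is γ_j-safe, and the γ_j increase. Then ⋃_j τ_j is (sup_j γ_j)-safe. Indeed, each of its obligations due before sup_j γ_j is, for large j, an obligation of τ_j due before γ_j.

**Lemma 3.** *Let ζ ∈ M with ζ ≤ Θ. Suppose the windows below ζ have been chosen and satisfy (W1).*

*(a) The ζ-free ordinals are unbounded in κ.*

*(b) Each k < κ lies in only finitely many of these windows.*

*(c) For each n, every viable τ ∈ P_ζ ∩ M has a safe extension in P_ζ.*

*Proof.* (a) For club many β, we have c_{ξ,i} < β whenever e(ξ), i < β. All the other windows begin above β.

(b) The windows of one coordinate are disjoint. Suppose k lies in a window [a,c] of ξ and in a window [a′,c′] of ξ′ > ξ. Since a′ ∉ [a,c], we get a′ < a. An infinite set of coordinates contains an increasing ω-sequence, which would give a decreasing sequence of ordinals.

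(c) Put τ₀ = τ. Choose increasing positive γ_m with τ_m ⊆ W_{γ_m}. At each step, use (P4) and (N4) to find a viable τ_{m+1} ≤ τ_m in P_ζ ∩ M whose stem at each ξ ∈ supp τ_m has length at least max(γ_m, i_ξ).

Let γ = sup_m γ_m. Since b_{ξ,i} > i for i ≥ i_ξ, the union of the τ_m has no obligations due before γ. By (N3) it is γ-safe. ∎

The next lemma says that the obligations at (ξ,i) can be secured between times b and c. If the base is small, they can instead be secured between times a and b.

**Lemma 4.** *The windows can be chosen so that (W1) holds, together with the following. Let n < ω, ξ ∈ M ∩ N_n ∩ Θ and i ≥ i_ξ, and write a, b, c for a_{ξ,i}, b_{ξ,i}, c_{ξ,i}.*

**(W2)** *Every viable σ ∈ P_ξ with σ ⊆ W_b has an extension in P_ξ that is γ-safe for some γ ≤ c and secures (ξ,Ḟ,i) for every ⟨ξ,Ḟ⟩ ∈ W_b.*

**(W3)** *If ν_ξ ≤ μ_n, the same holds with (a,b) in place of (b,c).*

*Proof.* We recurse on ξ ∈ M ∩ Θ. All objects chosen belong to V, and we always take the least one in a fixed ground-model well-order. The windows of η will be computed uniformly from G_{η+1}. Hence the windows below ξ, and the notions of viability and safety for conditions in P_ξ, are available in V[G_ξ].

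Work in V[G_ξ]. By recursion on the length of s ∈ κ^{<κ}, we define a(s), b(s), a set F\*(s) ∈ H_ξ, and c(s⌢x) for all x < κ. Below, n ranges over the integers with ξ ∈ N_n.

*Step 1.* Choose a ξ-free a(s) above lh s, e(ξ) and all c(s↾(j+1)) for j < lh s.

Consider each n and each n-viable σ ∈ P_ξ with σ ⊆ W_{a(s)}. By (N4) and Lemma 3(c), choose a safe extension of σ in P_ξ that, for every ⟨ξ,Ḟ⟩ ∈ W_{a(s)}, forces Ḟ(s) = Ḃ^ξ_j for some specific j.

Fewer than κ extensions are chosen. So the set J of indices j that occur has size less than κ. Also, there is a ξ-free b(s) > a(s) such that each chosen extension is γ-safe for some γ ≤ b(s).

*Step 2.* Let Ḃ ∈ M be a P_ξ-name for ⋂{Ḟ(s) : ⟨ξ,Ḟ⟩ ∈ W_{b(s)}}, where the empty intersection is κ. It is forced to belong to H_ξ. For each n and each n-viable σ ∈ P_ξ with σ ⊆ W_{b(s)}, put

  Y_{n,σ} = {x < κ : some n-viable σ′ ≤ σ in P_ξ ∩ M forces x ∈ Ḃ}.

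*Claim.* Y = Y_{n,σ} contains a member of H_ξ.

The set Y belongs to V[G ∩ N_n], so it has a nice (P ∩ N_n)-name Ẏ. This name is a subset of N_n of size at most κ, so Ẏ ∈ N_n. Take G′ ∋ σ as in (N2). Then Ẏ^{G′} = Y = Ẏ^G.

For each x, the filter G′ meets an antichain of P_ξ that belongs to M, is maximal below σ, and consists of conditions deciding "x ∈ Ḃ". This antichain is a subset of M, and the members of G′ are viable. Therefore Ḃ^{G′} ⊆ Y.

So the statement "Ẏ contains a member of H_ξ" holds in V[G′]. Its parameters lie in N_n. By (N1) it is decided by a member of G ∩ N_n = G′ ∩ N_n, so it also holds in V[G]. This proves the claim.

*Step 3.* There are fewer than κ pairs (n,σ). Choose F\*(s) ∈ H_ξ contained in all the sets Y_{n,σ} and in all B^ξ_j for j ∈ J.

Let x ∈ F\*(s). For each pair (n,σ) from Step 2, Lemma 3(c) gives a safe extension of σ in P_ξ forcing x ∈ Ḃ. Choose a ξ-free c(s⌢x) > b(s) such that each of these extensions is γ-safe for some γ ≤ c(s⌢x). For x ∉ F\*(s), choose any ξ-free c(s⌢x) > b(s).

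*The windows.* By (L), there is i_ξ such that ℓ_ξ(i) ∈ F\*(ℓ_ξ↾i) for all i ≥ i_ξ. For these i put

  a_{ξ,i} = a(ℓ_ξ↾i),  b_{ξ,i} = b(ℓ_ξ↾i),  c_{ξ,i} = c(ℓ_ξ↾(i+1)).

Then (W1) holds. Step 3 gives (W2), with the empty condition as the witness r.

For (W3), let s = ℓ_ξ↾i and x = ℓ_ξ(i), and use the extension chosen in Step 1. Given ⟨ξ,Ḟ⟩ ∈ W_a, it forces Ḟ(s) = Ḃ^ξ_j for some j ∈ J, and we have x ∈ F\*(s) ⊆ B^ξ_j. Since ξ ∈ N_n and j < ν_ξ ≤ μ_n, the name Ḃ^ξ_j belongs to N_n. By (N1), some r ∈ G_ξ ∩ N_n forces x ∈ Ḃ^ξ_j. This r is the required witness. ∎

### 5.3 Extending safe conditions

Fix the windows from Lemma 4. Fix n and write N = N_n. Say that ξ *cuts* β if ξ ∈ M ∩ N and b_{ξ,i} < β < c_{ξ,i} for some i ≥ i_ξ.

**Lemma 5.** *Let ζ ∈ M with ζ ≤ Θ, and let τ ∈ P_ζ be γ-safe.*

*(a) If γ ≤ β < κ and no ξ < ζ cuts β, then τ has a β-safe extension in P_ζ.*

*(b) τ is viable.*

*Proof.* We prove both parts by induction on ζ.

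(a) Safety is preserved by unions at limit stages. So it suffices, when γ < β, to find a γ′-safe extension with γ < γ′ ≤ β.

If no obligation of τ is due at γ, then τ is already (γ+1)-safe. Otherwise γ = b_{ξ,i} for some ξ ∈ N ∩ supp τ and i ≥ i_ξ. Put c = c_{ξ,i}. Since ξ does not cut β, we have c ≤ β.

By induction, τ↾ξ is viable. Apply (W2) to it, and then apply (a) for ξ with the ξ-free target c. This gives a c-safe σ ≤ τ↾ξ in P_ξ that secures (ξ,Ḟ,i) for all ⟨ξ,Ḟ⟩ ∈ τ.

By (W1), no other obligation of τ at a coordinate ≥ ξ is due in [γ,c). Hence σ ∪ τ is c-safe.

(b) Let r₀ ∈ G ∩ N and τ₀ = τ. We construct decreasing sequences of safe conditions τ_m ∈ P_ζ and of conditions r_m ∈ G ∩ N.

There are fewer than κ pairs (ξ,i) with i < lh s^{r_m}_ξ. By (a) and Lemma 3(a), choose a safe τ_{m+1} ≤ τ_m all of whose obligations at these pairs are secured. By (N1), choose r_{m+1} ≤ r_m in G ∩ N below witnesses for all these obligations. Arrange also that at every ξ ∈ N its stem is at least as long as that of τ_{m+1}.

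Put τ\* = ⋃_m τ_m, r\* = ⋃_m r_m and q = τ\* ∪ r\*. Both τ\* and r\* agree with G on N, and r\* mentions only indices in N. Thus q is a condition. Its stems on N are those of r\*, so q ≤ r\*.

We check that q↾ξ ≤ τ\*↾ξ by induction on ξ. Suppose ⟨ξ,Ḟ⟩ ∈ τ\* and lh s^{τ\*}_ξ ≤ i < lh s^q_ξ. Then ξ ∈ N. For large m, the triple (ξ,Ḟ,i) is an obligation of τ_{m+1} and i < lh s^{r_m}_ξ. The condition q↾ξ extends both τ_{m+1}↾ξ and the chosen witness, so it forces s^q_ξ(i) ∈ Ḟ(s^q_ξ↾i), as required.

So q extends both τ and r₀. As r₀ was arbitrary, τ is viable. ∎

**Lemma 6.** *Let ζ ∈ M with ζ ≤ Θ, and let τ ∈ P_ζ be γ-safe, where γ is ζ-free. Let γ ≤ k < κ, and suppose ν_ξ ≤ μ_n for every ξ < ζ that cuts k. Then τ has a k-safe extension in P_ζ.*

*Proof.* We use induction on ζ. If no ξ < ζ cuts k, apply Lemma 5(a). Otherwise, by Lemma 3(b), there is a largest such ξ. Let i index its relevant window, and write a < b < k < c accordingly. Since γ ≤ k and γ is ζ-free, we have γ < a.

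No η < ζ cuts a. For η ≤ ξ this follows from (W1). Suppose η > ξ and b_{η,j} < a < c_{η,j}. Since c_{η,j} ∉ [a,c], we get c_{η,j} > c. Then η cuts k, contrary to the choice of ξ.

By Lemma 5, τ has an a-safe extension τ′ ∈ P_ζ, and τ′↾ξ is viable. Apply (W3) to τ′↾ξ, and then Lemma 5(a) with the ξ-free target b. This gives a b-safe extension in P_ξ that secures (ξ,Ḟ,i) for all ⟨ξ,Ḟ⟩ ∈ τ′. Since b is ξ-free, the induction hypothesis extends it to a k-safe σ ∈ P_ξ.

By (W1), no other obligation of τ′ at a coordinate ≥ ξ is due in [a,k). Hence σ ∪ τ′ is k-safe. ∎

### 5.4 Conclusion

The condition p from (1) belongs to G ∩ M, so it is n-viable for every n. By Lemmas 3 and 5(a), there is a single Θ-free γ > ε such that, for every n, p has a γ-safe extension with respect to N_n.

Let γ ≤ k < κ. By Lemma 3(b), only finitely many coordinates ξ have a window containing k. This finite set does not depend on n. Choose n so large that ν_ξ ≤ μ_n for all its members. By Lemma 6, there is τ ≤ p that is k-safe with respect to N_n.

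By the definition of W_k,

  τ′ = τ ∪ {⟨y_{α_n}(k) = 0⟩}

is a condition contained in W_k. Since α_n ∉ N_n, it still agrees with G on N_n. Its obligations are those of τ, so it is k-safe. By Lemma 5(b), τ′ is compatible with every member of G ∩ N_n.

By (1), τ′ forces k ∉ Ż. By (N1), some member of G ∩ N_n decides "k ∈ Ż", and it must therefore force k ∉ Ż. So k ∉ Z.

Thus Z ⊆ γ. This proves Proposition 2, and with it Theorem A. ∎

## References

[BV] B. Balcar and P. Vopěnka, *On systems of almost disjoint sets*, Bull. Acad. Polon. Sci. 20 (1972), 421–424.

[FMSS] V. Fischer, D. C. Montoya, J. Schilhan and D. T. Soukup, *Towers and gaps at uncountable cardinals*, arXiv:1906.00843. Journal version: Fund. Math. 257 (2022), 141–166.

[FS] V. Fischer and D. T. Soukup, *More ZFC inequalities between cardinal invariants*, arXiv:1802.02791.

[G] S. Garti, *Pity on λ*, arXiv:1103.1947.

[K] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.

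[L] R. Laver, *Making the supercompactness of κ indestructible under κ-directed closed forcing*, Israel J. Math. 29 (1978), 385–388.

[MS] M. Malliaris and S. Shelah, *Cofinality spectrum theorems in model theory, set theory, and general topology*, J. Amer. Math. Soc. 29 (2016), 237–297.

[S] J. Schilhan, *Towers and Pseudointersections*, Master's thesis, Universität Wien, 2018.
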